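\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\AF}{\mathfrak A}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{An elementary proof of the eigenvalue estimates and asymptotics for singular measures in the critical case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

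Let $\AF$ be a pseudodifferential operator of order $-N/2$ in a domain in $\R^N$, and let $P=V\mu$ be a signed measure with compact support. G.~Rozenblum and E.~Shargorodsky \cite{RS} proved that the eigenvalues of $\AF^*P\AF$ are $O(k^{-1})$ when $\mu$ is Ahlfors regular and $V\in L\log L(\mu)$. They also found the asymptotics of these eigenvalues when $\mu$ is the surface measure on a Lipschitz surface of any dimension, or on several such surfaces. We give a short, self-contained proof of all these results.

The estimate in \cite{RS} develops the method of M.Z.~Solomyak \cite{Sol}, see also \cite{KS,SZ}. It combines Maz'ya's exponential trace inequality with Besicovitch coverings adapted to an Orlicz norm of $V$, and it needs a geometric theorem to choose the orientation of the cubes. For the asymptotics, the weight is smoothed and its positive and negative parts are separated in space. The problem is then passed to a theorem of Rozenblum and G.~Tashchiyan on potential type operators \cite{RT1,RT2}. That theorem, in turn, is proved by approximating Lipschitz surfaces by smooth ones and applying the Weyl law of M.Sh.~Birman and Solomyak \cite{BS}. The later extensions to rectifiable sets, other orders and matrix weights \cite{R,RT3,RT4} rest on the same theorem.

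None of these results is needed here. We use the fact that, for a measure of dimension $d$, the eigenvalues of size $\la$ come from frequencies of size $h^{-1}$, where $h^d=\la$. At lower frequencies $\AF u$ can be replaced by a piecewise constant function. At higher frequencies the operator is small in norm, up to a Hilbert--Schmidt term. These two bounds give the estimate, and they also show that only a band of frequencies around $h^{-1}$ matters for the asymptotics. In this band the kernel is bounded and concentrated at distances of order $h$, where a Lipschitz surface almost everywhere looks like its tangent plane. The limits of the traces of powers are therefore found by dominated convergence, whatever the sign of $V$. Finally, surfaces of different dimensions use disjoint bands, so their contributions add.

Several of the ideas have earlier sources. The splitting into a small and a Hilbert--Schmidt part is due to M.~Cwikel \cite{C}. The work closest to our Section~\ref{Est} is that of S.~Liu and X.~Zhang \cite{LZ}, who use this splitting, with a third term of finite rank, to prove the $L\log L$ estimate on classical and quantum tori. In their setting there is no singular measure, and the low frequencies span a finite-dimensional space. Our replacement for the latter fact is the crudest form of Birman--Solomyak piecewise polynomial approximation. The norm bound in Lemma~\ref{band} is standard, see, e.g., \cite[Section~3]{BRT}. Finding a spectral distribution from traces of powers goes back to M.~Kac, W.L.~Murdock and G.~Szeg\H{o} \cite{KMS}; it is applied in \cite{PU} to Toeplitz operators concentrated on smooth submanifolds. Our final passage to the limit is a version of the Birman--Solomyak perturbation lemma \cite[Section~11.6]{BSbook} in which the approximation depends on $\la$, as in the theory of locally Toeplitz sequences \cite{Ti}.

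\section{Setting and main results}

Put $l=N/2$, and let $\AF$ be a pseudodifferential operator of order $-l$ in a bounded domain $\Omega\subset\R^N$, with homogeneous principal symbol $a_{-l}$. As in \cite{RS}, cut-off functions from $C_0^\infty(\Omega)$ are included in $\AF$ on both sides; Remark~\ref{smoothing} shows that this convention is harmless. We may then work in $L_2(\R^N)$, which does not change the nonzero spectrum, and write
\begin{equation}\label{A}
(\AF u)(X)=\int e(X,\Xi)\hat u(\Xi)\,d\Xi,\qquad e(X,\Xi)=(2\pi)^{-N/2}e^{iX\cdot\Xi}a(X,\Xi).
\end{equation}
Here $u\mapsto\hat u$ is the unitary Fourier transform and $a$ is the full symbol, smoothing terms included. All we use about the smooth function $a$ is that
\begin{gather}
|\partial_\Xi^\beta a(X,\Xi)|\le C_\beta(1+|\Xi|)^{-l-|\beta|},\qquad |\nabla_Xa(X,\Xi)|\le C(1+|\Xi|)^{-l},\label{symbol}\\
a^h(X,\Xi):=h^{-l}a(X,\Xi/h)\to a_{-l}(X,\Xi)\quad\text{as }h\to0,\label{principal}
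\end{gather}
the convergence being locally uniform in $\R^N\times(\R^N\setminus\{0\})$.

\begin{defin}\label{adm}
Let $0<\alpha\le N$. A nonzero positive Borel measure $\mu$ with compact support $M$ is \emph{$\alpha$-admissible} if, for some constant $c$,
\begin{itemize}
\item[(a)] $\mu(B(X,\rho))\le c\rho^\alpha$ for all $X\in\R^N$ and $\rho>0$;
\item[(b)] for each $\rho\in(0,1]$, at most $c\rho^{-\alpha}$ balls of radius $\rho$ suffice to cover $M$.
\end{itemize}
\end{defin}

This class contains the compactly supported $\alpha$-Ahlfors regular measures, that is, those with $\diam M>0$ and $c_0\rho^\alpha\le\mu(B(X,\rho))\le c_1\rho^\alpha$ for $X\in M$, $0<\rho\le\diam M$. It also contains the surface measures defined below; see Lemma~\ref{examples}.

Let $\Psi(t)=(1+t)\log(1+t)-t$ and $\Phi(t)=e^t-1-t$. We write $V\in L^\Psi(\mu)$ if $\int\Psi(|V|)\,d\mu<\infty$, and use Solomyak's averaged norm
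\begin{equation}\label{norm}
\|V\|^{(av,\Psi)}=\sup\Big\{\Big|\int Vg\,d\mu\Big|:\ \int\Phi(|g|)\,d\mu\le\mu(M)\Big\}.
\end{equation}
All weights $V$ are real. We denote by $\Tb(V\mu)$ the operator of the quadratic form $\int V|\AF u|^2d\mu$, defined first for $u\in C_0^\infty$ and then by continuity. The number of singular values of $\Tb$ greater than $\la$ is denoted by $n(\la,\Tb)$, and the number of eigenvalues of $\pm\Tb$ greater than $\la$ by $n_\pm(\la,\Tb)$.

\begin{thm}\label{ThEst}
Let $\mu$ be $\alpha$-admissible and $V\in L^\Psi(\mu)$. Then the above form is bounded, $\Tb=\Tb(V\mu)$ is compact, and
\begin{equation}\label{estimate}
n_\pm(\la,\Tb)\le n(\la,\Tb)\le C\|V\|^{(av,\Psi)}\la^{-1},\qquad\la>0,
\end{equation}
where $C$ depends only on $\alpha$, $\mu$ and $\AF$.
\end{thm}

A \emph{Lipschitz graph} of dimension $d<N$ is a set given in some Cartesian coordinates as $\{(x,\varphi(x)):x\in\R^d\}$, with $\varphi:\R^d\to\R^{N-d}$ Lipschitz. For $d=N$ it is $\R^N$ itself. By a \emph{compact Lipschitz surface} $\Si$ of dimension $d$ we mean any compact subset of a finite union of such graphs. Lipschitz maps extend from subsets of $\R^d$ to $\R^d$, so this includes the surfaces of \cite{RS}, with or without boundary. The surface measure $\mu_\Si$ is the restriction of the Hausdorff measure $\Hc^d$ to $\Si$.

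The tangent space $T_X\Si\subset\R^N$ is defined for $\mu_\Si$-almost every $X$ (see Section~\ref{Geom}), and we identify it with its dual. For $0\ne\xi\in T_X\Si$ put
\begin{equation}\label{r}
r_{-d}(X,\xi)=(2\pi)^{d-N}\int_{(T_X\Si)^\perp}|a_{-l}(X,\xi+\eta)|^2d\eta,
\end{equation}
which means $|a_{-l}(X,\xi)|^2$ if $d=N$. This function is homogeneous of degree $-d$ in $\xi$ and is bounded for $|\xi|=1$. With $V_\pm=\max(\pm V,0)$, let
\begin{equation}\label{coeff}
C_\pm(V,\Si)=\frac1{d(2\pi)^d}\int_\Si\int_{\xi\in T_X\Si,\,|\xi|=1}V_\pm(X)\,r_{-d}(X,\xi)\,dS(\xi)\,d\mu_\Si(X).
\end{equation}

\begin{thm}\label{ThAs}
For $d=1,\dots,N$, let $\Si_d$ be a compact Lipschitz surface of dimension $d$, possibly empty, and let $V_d\in L^\Psi(\mu_{\Si_d})$. Then $\Tb=\sum_d\Tb(V_d\mu_{\Si_d})$ satisfies
\begin{equation}\label{asymptotics}
\lim_{\la\to0}\la\,n_\pm(\la,\Tb)=\sum_{d=1}^NC_\pm(V_d,\Si_d).
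\end{equation}
\end{thm}

Theorem~\ref{ThEst} contains Theorems 2.1 and 2.3 of \cite{RS}, and Theorem~\ref{ThAs} with one surface gives Theorem 2.4 there. A finite union of disjoint surfaces of one dimension is again a surface in our sense, and the coefficients \eqref{coeff} of its parts add. So Theorem~\ref{ThAs} also contains Corollary 2.5 and Theorem 7.1 of \cite{RS}, the term $d=N$ being the absolutely continuous part of the measure.

\section{Some reductions}

\textbf{Observation 1:} Counting functions. For a compact operator $A$, the number $n(t,A)$ is the least rank of an operator $F$ with $\|A-F\|\le t$. We take this as the definition for any bounded $A$; then $A$ is compact if $n(t,A)<\infty$ for all $t>0$. We use the Ky Fan inequalities for compact operators \cite[Sections 9.2, 11.1]{BSbook}:
\begin{equation}\label{KyFan}
\begin{gathered}
n(s+t,A+B)\le n(s,A)+n(t,B),\qquad n(st,AB)\le n(s,A)+n(t,B),\\
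n_\pm(s+t,A+B)\le n_\pm(s,A)+n(t,B)\quad\text{if }A=A^*,\ B=B^*.
\end{gathered}
\end{equation}
If $\|\cdot\|_2$ is the Hilbert--Schmidt norm, then $n(t,H)\le t^{-2}\|H\|_2^2$. Hence
\begin{equation}\label{three}
n(2t,F+G+H)\le\rank F+t^{-2}\|H\|_2^2\qquad\text{whenever }\|G\|\le t.
\end{equation}

\textbf{Observation 2:} Factorization. For $\hat u\in L_1\cap L_2$ the function \eqref{A} is bounded and continuous. Let $Ku$ be its restriction to $M$, regarded as an element of $L_2(|V|\mu)$. If $K$ extends to a compact operator on $L_2(\R^N)$, then
\begin{equation}\label{factor}
\Tb(V\mu)=K^*UK,\quad U=\sign V,\qquad\text{and so}\qquad n(\la,\Tb(V\mu))\le2n(\la^{1/2},K).
\end{equation}

\textbf{Observation 3:} The Orlicz norm. If $\|V\|^{(av,\Psi)}\le1$, then
\begin{equation}\label{Orlicz}
\int|V|\,d\mu\le1,\qquad\int|V|\log\big(1+\mu(M)|V|\big)\,d\mu\le1.
\end{equation}
For the first inequality take $g=\sign V$ in \eqref{norm}, which is allowed because $\Phi(1)<1$. For the second take $g=\sign V\cdot\log(1+\mu(M)|V|)$, which is allowed by the first because $\Phi(|g|)\le\mu(M)|V|$.

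\section{Geometry of the measures}\label{Geom}

This section records standard facts. We parametrize a Lipschitz graph $\Gamma$ by $\gamma(x)=(x,\varphi(x))$, so that $|x-x'|\le|\gamma(x)-\gamma(x')|\le L|x-x'|$. The map $\gamma$ is differentiable almost everywhere, and $d\Hc^d=\sigma(x)\,dx$ on $\Gamma$, where $\sigma=\det(\gamma'^*\gamma')^{1/2}$ is bounded (Rademacher's theorem and the area formula \cite[Chapter 3]{EG}).

\begin{lem}\label{examples}
A compactly supported $\alpha$-Ahlfors regular measure is $\alpha$-admissible. The measure $\mu_\Si$ on a compact Lipschitz surface of dimension $d$ is $d$-admissible, unless it is zero.
\end{lem}

\begin{proof}
Let $\mu$ be Ahlfors regular. A ball of radius $\rho$ that meets $M$ lies in a ball of radius $2\rho$ centred on $M$. This and $\mu(M)<\infty$ give (a). For (b) we may assume $\rho\le\diam M$. Take a maximal $\rho$-separated subset of $M$. The balls of radius $\rho$ about its points cover $M$. Those of radius $\rho/3$ are disjoint, so there are at most $\mu(M)c_0^{-1}(\rho/3)^{-\alpha}$ points.

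For a graph $\Gamma$, the set $\gamma^{-1}(B(X,\rho))$ lies in a ball of radius $\rho$ in $\R^d$, which gives (a). The bounded set $\gamma^{-1}(\Si)$ is covered by $O(\rho^{-d})$ balls of radius $\rho/L$, which gives (b). It remains to sum over finitely many graphs.
\end{proof}

For $P=V\mu$ with $\mu$ $\alpha$-admissible, define the rescaled measure $P^{X,h}(E)=h^{-\alpha}P(X+hE)$. The measures $\mu^{X,h}$ satisfy (a) with the same constant as $\mu$. Summing over dyadic annuli and using $\alpha\le N$, we get
\begin{equation}\label{tail}
\int(1+|Z|)^{-N-1}d\mu^{X,h}(Z)\le C\qquad\text{for all }X\in\R^N,\ h>0.
\end{equation}

Split a surface $\Si$ into finitely many disjoint Borel sets $\Si^i$, each lying in a graph $\Gamma_i$, and put $T_X\Si=T_X\Gamma_i$ for almost every $X\in\Si^i$. The next lemma with $V=1$ shows that another splitting gives the same spaces almost everywhere.

\begin{lem}\label{blowup}
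Let $P=V\mu_\Si$ with $V$ bounded, and let $\alpha=d$. For $\mu_\Si$-almost every $X$,
\begin{equation}\label{tangent}
\lim_{h\to0}\int\psi\,dP^{X,h}=V(X)\int_{T_X\Si}\psi\,d\Hc^d\qquad\text{for all }\psi\in C_c(\R^N).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\Si$ lies in one graph $\Gamma$, and extend $V$ by zero. Almost every $x$ is a point of differentiability of $\gamma$ and a Lebesgue point of $g=(V\circ\gamma)\sigma$. For such $x$ and $X=\gamma(x)$,
\[
\int\psi\,dP^{X,h}=\int_{\R^d}\psi\Big(\frac{\gamma(x+hz)-\gamma(x)}h\Big)g(x+hz)\,dz\longrightarrow g(x)\int_{\R^d}\psi(\gamma'(x)z)\,dz.
\]
Indeed, the integrand vanishes outside a fixed ball, on which the first factor converges uniformly and the second in $L_1$. The limit equals $V(X)\int_{T_X\Gamma}\psi\,d\Hc^d$. For $X\notin\Gamma$ the limit is zero, since $\Gamma$ is closed. Thus \eqref{tangent} holds, and the limit vanishes at $\Hc^d$-almost every point outside $\Si$. In general, apply this to each $\Si^i$ and add.
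\end{proof}

\section{Estimates}\label{Est}

In this section $\mu$ is $\alpha$-admissible and $V\in L^\Psi(\mu)$. The constants do not depend on $V$.

\subsection{One frequency band}

Fix a real function $\chi\in C_0^\infty(\R^N\setminus\{0\})$, and let $\chi(hD)$ be the operator that multiplies $\hat u(\Xi)$ by $\chi(h\Xi)$. Define the Hilbert--Schmidt operator
\[
\Bb_h:L_2(\R^N)\to L_2(\mu),\qquad\Bb_hu=(\AF\chi(hD)u)|_M.
\]
By \eqref{A}, the substitution $\Xi\mapsto\Xi/h$ and the equality $2l=N$, the operator $\Bb_h\Bb_h^*$ has the kernel $k_h(X,Y,(X-Y)/h)$, where
\begin{equation}\label{kernel}
k_h(X,Y,Z)=(2\pi)^{-N}\int e^{iZ\cdot\Xi}\chi(\Xi)^2a^h(X,\Xi)\overline{a^h(Y,\Xi)}\,d\Xi.
\end{equation}

\begin{lem}\label{band}
For every $p>0$,
\[
|k_h(X,Y,Z)|\le C_p(1+|Z|)^{-p},\qquad\|\Bb_h\|^2\le Ch^\alpha,
\]
with constants depending on $\chi$ but not on $h,X,Y,Z$.
\end{lem}

\begin{proof}
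By \eqref{symbol}, $|\partial_\Xi^\beta a^h(X,\Xi)|\le C_\beta|\Xi|^{-l-|\beta|}$, so the first bound follows by integration by parts in \eqref{kernel}. By the Schur test and \eqref{tail},
\[
\|\Bb_h\Bb_h^*\|\le C\sup_X\int\big(1+|X-Y|/h\big)^{-N-1}d\mu(Y)\le Ch^\alpha.\qedhere
\]
\end{proof}

\subsection{Low and high frequencies}

Let $E_R$ be the orthogonal projection onto the functions with $\hat u$ supported in $\{|\Xi|\le R\}$. Since $|e(X,\Xi)|^2\le C(1+|\Xi|)^{-N}$, we have
\begin{equation}\label{log}
\|KE_1\|_2^2\le C\int|V|\,d\mu,\qquad\int_{R\le|\Xi|\le R'}|e(X,\Xi)|^2d\Xi\le C\log\frac{R'}R.
\end{equation}

\begin{lem}\label{split}
Let $R\ge1$, $0<\rho\le1$ and $\tau>0$. Then $KE_R=F+H$ and $K(1-E_R)=G+H'$, where
\begin{align}
\rank F&\le C\rho^{-\alpha},&\|H\|_2^2&\le C(\rho R)^2\int|V|\,d\mu,\label{low}\\
\|G\|^2&\le C\tau R^{-\alpha},&\|H'\|_2^2&\le C\int|V|\log_+\frac{|V|}\tau\,d\mu,\label{high}
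\end{align}
and $C$ does not depend on $R,\rho,\tau$. In particular, $K$ is bounded.
\end{lem}

\begin{proof}
By (b), $M$ is a union of at most $c\rho^{-\alpha}$ disjoint Borel sets $Q_i\subset B(X_i,\rho)$. Let $Fu$ be equal to the constant $(\AF E_Ru)(X_i)$ on $Q_i$. As an operator acting on $\hat u$, the difference $H=KE_R-F$ has the kernel $e(X,\Xi)-e(X_i,\Xi)$ for $X\in Q_i$, $|\Xi|\le R$. By \eqref{symbol} and the mean value theorem, this kernel is at most $C\rho(1+|\Xi|)^{1-l}$ in absolute value. Since $\int_{|\Xi|\le R}(1+|\Xi|)^{2-N}d\Xi\le CR^2$, we obtain \eqref{low}.

For $j\ge1$ let $\Pi_j=E_{2^jR}-E_{2^{j-1}R}$, and let $\theta_j$ be the indicator of the set $\{|V|\le2^{j\alpha/2}\tau\}$. Put
\[
G=\sum_{j\ge1}\theta_jK\Pi_j,\qquad H'=\sum_{j\ge1}(1-\theta_j)K\Pi_j.
\]
For $\hat u\in L_1\cap L_2$ the series for $Gu$ and $H'u$ converge pointwise, and their sum is $K(1-E_R)u$. Apply Lemma~\ref{band} with $h=(2^jR)^{-1}$ and a fixed $\chi$ equal to $1$ for $\frac12\le|\Xi|\le1$. This gives
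\[
\|\theta_jK\Pi_j\|^2\le2^{j\alpha/2}\tau\|\Bb_h\|^2\le C2^{-j\alpha/2}\tau R^{-\alpha},
\]
and we bound $\|G\|$ by summing a geometric series. For fixed $X$, the kernel of $H'$ equals $e(X,\Xi)$ on those shells $2^{j-1}R<|\Xi|\le2^jR$ for which $2^{j\alpha/2}<|V(X)|/\tau$, and is zero elsewhere. There are at most $C\log_+(|V(X)|/\tau)$ such shells. By \eqref{log}, the integral of $|e(X,\cdot)|^2$ over each of them is at most $C$. Integration against $|V|\,d\mu$ completes the proof of \eqref{high}.
\end{proof}

\subsection{Eigenvalue estimates}\label{EigEst}

\begin{proof}[Proof of Theorem \ref{ThEst}]
By homogeneity we may assume $\|V\|^{(av,\Psi)}=1$. Take $\tau=1/\mu(M)$. By \eqref{Orlicz}, the integrals in \eqref{low} and \eqref{high} are at most $1$. For $0<\la\le1$, choose $\rho=R^{-1}=\la^{1/\alpha}$. Then $K=F+G+(H+H')$, where
\[
\rank F\le C\la^{-1},\qquad\|G\|^2\le C\la,\qquad\|H+H'\|_2^2\le C.
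\]
For $\la>1$ the same bounds hold with $R=1$, $F=0$ and $H=KE_1$, by \eqref{log}. Now \eqref{three} with $t^2=C\la$ shows that
\begin{equation}\label{Kest}
n(s,K)\le C\|V\|^{(av,\Psi)}s^{-2}\qquad\text{for all }s>0.
\end{equation}
So $K$ is compact, and \eqref{factor} gives \eqref{estimate}.
\end{proof}

\section{Approximation of the operator}\label{Approx}

Let $\mu=\mu_\Si$ for a surface of dimension $d$, and let $\Tb=\Tb(V\mu)$ with $V\in L^\Psi(\mu)$. For $0<\ve<\frac12$ choose a smooth function $\chi_\ve$ with $0\le\chi_\ve\le1$, equal to $1$ for $\ve^2\le|\Xi|\le\ve^{-2}$ and supported in $\{\ve^3\le|\Xi|\le\ve^{-3}\}$. Let $\theta$ be the indicator of $\{|V|\le1/\ve\}$ and $V_\ve=\theta V$. With $\chi=\chi_\ve$ in the definition of $\Bb_h$, put
\begin{equation}\label{model}
\Tb_{\ve,\la}=\Bb_h^*V_\ve\Bb_h,\qquad h=\la^{1/d}.
\end{equation}

\begin{lem}\label{approx}
For every $t>0$,
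\[
\lim_{\ve\to0}\ \limsup_{\la\to0}\ \la\,n(t\la,\Tb-\Tb_{\ve,\la})=0.
\]
\end{lem}

\begin{proof}
Here the constants may depend on $V$, but not on $\ve$ or $\la$. Let $K_0=\theta K\chi_\ve(hD)$ and $K_1=K-K_0$, so that $\Tb_{\ve,\la}=K_0^*UK_0$. With $R_-=\ve^2/h$ and $R_+=\ve^{-2}/h$, we have
\[
K_1=\big[KE_{R_-}+K(1-E_{R_+})\big]\big(1-\chi_\ve(hD)\big)+(1-\theta)K\chi_\ve(hD).
\]
Let $\la$ be so small that $h\le\ve^2$. Apply \eqref{low} with $R=R_-$, $\rho=h/\ve$, and \eqref{high} with $R=R_+$, $\tau=1/\ve$. Writing $J_\ve=\int_{|V|>1/\ve}|V|\log|V|\,d\mu$, we get
\[
\rank F\le C\ve^d\la^{-1},\quad\|H\|_2^2\le C\ve^2,\quad\|G\|^2\le C\ve^{2d-1}\la,\quad\|H'\|_2^2\le CJ_\ve.
\]
Also, by \eqref{log},
\[
\|(1-\theta)K\chi_\ve(hD)\|_2^2\le C\log(1/\ve)\int_{|V|>1/\ve}|V|\,d\mu\le CJ_\ve.
\]
Fix $s>0$. Since $\|1-\chi_\ve(hD)\|\le1$, inequality \eqref{three} gives, for $\ve$ small enough in terms of $s$,
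\[
\la\,n(s\la^{1/2},K_1)\le C\ve^d+Cs^{-2}(\ve^2+J_\ve).
\]
The right-hand side tends to $0$ with $\ve$, because $V\in L^\Psi(\mu)$.

Now $\Tb-\Tb_{\ve,\la}=K_1^*UK+K_0^*UK_1$, and $K_0$ satisfies \eqref{Kest} together with $K$. Write $t\la/2$ as the product of $s\la^{1/2}$ and $t\la^{1/2}/(2s)$. Then \eqref{KyFan} gives
\[
\la\,n(t\la,\Tb-\Tb_{\ve,\la})\le2\la\,n(s\la^{1/2},K_1)+Cs^2t^{-2}.
\]
Let $\la\to0$, then $\ve\to0$, and then $s\to0$.
\end{proof}

\section{The asymptotic formula}

We keep the notation of Section~\ref{Approx}. On the set of pairs $(X,\xi)$ with $\xi\in T_X\Si$, consider the measure $d\omega=(2\pi)^{-d}d\xi\,d\mu_\Si(X)$ and the function $q=Vr_{-d}$. Since $q$ is homogeneous of degree $-d$ in $\xi$, polar coordinates give
\begin{equation}\label{volume}
\omega\{\pm q>t\}=\omega\{\pm q\ge t\}=t^{-1}C_\pm(V,\Si),\qquad t>0.
\end{equation}
Define $r^\ve$ by \eqref{r} with $\chi_\ve a_{-l}$ in place of $a_{-l}$, and put $q_\ve=V_\ve r^\ve$. The function $q_\ve$ is bounded and vanishes outside a set of finite $\omega$-measure. It lies between $0$ and $q$, and tends to $q$ almost everywhere as $\ve\to0$. So \eqref{volume} and Fatou's lemma imply
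\begin{equation}\label{Fatou}
\omega\{\pm q_\ve\ge t\}\le t^{-1}C_\pm(V,\Si),\qquad\liminf_{\ve\to0}\omega\{\pm q_\ve>t\}\ge t^{-1}C_\pm(V,\Si).
\end{equation}

\begin{lem}\label{moments}
For fixed $\ve$ and every $t>0$,
\[
\omega\{\pm q_\ve>t\}\le\liminf_{\la\to0}\la\,n_\pm(t\la,\Tb_{\ve,\la})\le\limsup_{\la\to0}\la\,n_\pm(t\la,\Tb_{\ve,\la})\le\omega\{\pm q_\ve\ge t\}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{trace}
\lim_{\la\to0}\la\Tr f(\la^{-1}\Tb_{\ve,\la})=\int f(q_\ve)\,d\omega
\end{equation}
for $f(s)=s^m$, where $m\ge2$ is an integer. Put $P=V_\ve\mu$. The trace of $\Tb_{\ve,\la}^m$ equals that of $(V_\ve\Bb_h\Bb_h^*)^m$. This is the integral of the cyclic product of $m$ kernels of $\Bb_h\Bb_h^*$ against $dP(X_1)\cdots dP(X_m)$. Substitute $X_j=X+hZ_j$, with $Z_1=Z_{m+1}=0$. Since $\la=h^d$, we obtain
\begin{gather}
\la\Tr(\la^{-1}\Tb_{\ve,\la})^m=\int\Big[\int W_h\,dP^{X,h}(Z_2)\cdots dP^{X,h}(Z_m)\Big]dP(X),\label{cyclic}\\
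W_h=\prod_{j=1}^mk_h(X+hZ_j,X+hZ_{j+1},Z_j-Z_{j+1}).\notag
\end{gather}
For each $i$ we have $1+|Z_i|\le\prod_j(1+|Z_j-Z_{j+1}|)$. Hence Lemma~\ref{band}, with $p=(m-1)(N+2)$, gives
\[
|W_h|\le C\prod_{i=2}^m(1+|Z_i|)^{-N-2}.
\]
By \eqref{tail}, the inner integral in \eqref{cyclic} is bounded, and the region where $\max_i|Z_i|>\rho$ contributes $O(1/\rho)$ to it. Both bounds hold for the integral of the absolute value, uniformly in $X$ and $h$.

Fix a point $X$ at which \eqref{tangent} holds for $P$. By \eqref{principal} and \eqref{kernel}, $W_h$ converges locally uniformly to $\prod_j\kappa(Z_j-Z_{j+1})$, where
\[
\kappa(Z)=(2\pi)^{-N}\int e^{iZ\cdot\Xi}\,|\chi_\ve(\Xi)a_{-l}(X,\Xi)|^2d\Xi
\]
is rapidly decreasing. The product measures in \eqref{cyclic} have uniformly bounded variation on compact sets. By \eqref{tangent} they converge on products $\psi_2(Z_2)\cdots\psi_m(Z_m)$ with $\psi_i\in C_c(\R^N)$, and so, by uniform approximation, on all continuous functions with compact support. Together with the $O(1/\rho)$ bound, this shows that the inner integral tends to
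\[
V_\ve(X)^{m-1}\int_{(T_X\Si)^{m-1}}\prod_{j=1}^m\kappa(Z_j-Z_{j+1})\,dZ_2\cdots dZ_m.
\]
The last integral is the value at $0$ of the $m$-fold convolution of $\kappa$ on $T_X\Si$. For $Z\in T_X\Si$, integrating first in the normal directions gives
\[
\kappa(Z)=(2\pi)^{-d}\int_{T_X\Si}e^{iZ\cdot\xi}r^\ve(X,\xi)\,d\xi.
\]
The value of the convolution is therefore $(2\pi)^{-d}\int r^\ve(X,\xi)^md\xi$. Dominated convergence in $X$ now proves \eqref{trace} for $f(s)=s^m$.

By Lemma~\ref{band}, the spectra of $\la^{-1}\Tb_{\ve,\la}$ lie in a compact interval independent of $\la$. We take it large enough to contain the values of $q_\ve$. Let $f$ be continuous and vanish near $0$. Approximating $f(s)/s^2$ uniformly by polynomials, we find a linear combination $f_\delta$ of the powers $s^m$, $m\ge2$, with $|f(s)-f_\delta(s)|\le\delta s^2$ on this interval. By the case $m=2$, replacing $f$ by $f_\delta$ changes the expressions on both sides of \eqref{trace} by $O(\delta)$, uniformly in $\la$. So \eqref{trace} holds for $f$. Finally, approximate by such functions the indicator of $\{\pm s>t\}$ from below and that of $\{\pm s\ge t\}$ from above.
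\end{proof}

\begin{proof}[Proof of Theorem \ref{ThAs}]
Let $\Tb^{(d)}_{\ve,\la}$ be the operator \eqref{model} built from $\Si_d$ and $V_d$, and put $\Sb=\sum_d\Tb^{(d)}_{\ve,\la}$. The $d$-th summand is self-adjoint, and its range consists of functions whose Fourier transforms are supported in the shell
\[
\ve^3\la^{-1/d}\le|\Xi|\le\ve^{-3}\la^{-1/d}.
\]
For fixed $\ve$ and small $\la$ these $N$ shells are disjoint. The sum is then orthogonal, so $n_\pm(\cdot,\Sb)=\sum_dn_\pm(\cdot,\Tb^{(d)}_{\ve,\la})$. For $0<t<1$, \eqref{KyFan} gives
\begin{gather*}
n_\pm((1+t)\la,\Sb)-n(t\la,\Tb-\Sb)\le n_\pm(\la,\Tb)\le n_\pm((1-t)\la,\Sb)+n(t\la,\Tb-\Sb),\\
n(t\la,\Tb-\Sb)\le\sum_dn\big(t\la/N,\,\Tb(V_d\mu_{\Si_d})-\Tb^{(d)}_{\ve,\la}\big).
\end{gather*}
Multiply by $\la$, and let $\la\to0$ and then $\ve\to0$. By Lemmas \ref{approx} and \ref{moments} and by \eqref{Fatou},
\[
\sum_d\frac{C_\pm(V_d,\Si_d)}{1+t}\le\liminf_{\la\to0}\la\,n_\pm(\la,\Tb)\le\limsup_{\la\to0}\la\,n_\pm(\la,\Tb)\le\sum_d\frac{C_\pm(V_d,\Si_d)}{1-t}.
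\]
Letting $t\to0$, we obtain \eqref{asymptotics}.
\end{proof}

\begin{rem}\label{smoothing}
Suppose that the cut-offs are not included in $\AF$, as for a power of the Dirichlet Laplacian in $\Omega$. Near $M\subset\Omega$, the function $\AF u$ then differs from \eqref{A} by a smoothing term $(u,v_X)_{L_2}$, with $\|v_X\|\le C$ and $\|v_X-v_Y\|\le C|X-Y|$. This term adds to $K$ an operator $K'$ with $\|K'\|_2^2\le C\int|V|\,d\mu$. Freezing $X$ at a point of each set $Q_i$ shows that $K'$ has a decomposition \eqref{low} with $R=1$. We can therefore add $K'$ to the low-frequency term in Section~\ref{EigEst} and in Lemma~\ref{approx}, leaving $K_0$ and $\Tb_{\ve,\la}$ as they are. Both theorems follow as before.
\end{rem}

\end{document}
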